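\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Order dimension and the lcm-lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"uredi and Kahn conjectured in 1988 that the smallest lattice of order dimension $d$ has $\Theta(d^2)$ elements. We disprove this conjecture: for every $\varepsilon>0$ there are lattices of dimension $d$ with $O(d^{19/10+\varepsilon})$ elements. We construct them as lattices of least common multiples and count their elements along surjective join-preserving maps. This reduces the problem to finding a single oriented graph with a certain local property, which we do by a random construction.
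\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finite lattice. The \emph{order dimension} $\dim L$, introduced by Dushnik and Miller \cite{DM}, is the least number of linear orders whose intersection is the order of $L$. Trotter's book \cite{T} is the standard reference. A poset of dimension $d$ can have as few as $2d$ elements, but a lattice must also contain all joins and meets. Let $f(d)$ be the least size of a lattice of dimension $d$.

Boolean lattices give $f(d)\le 2^d$, and Ganter, Nevermann, Reuter and Stahl \cite{GNRS} showed that $f$ is subexponential. F\"uredi and Kahn \cite{FK} used projective planes to prove $f(d)=O(d^2\log^2 d)$. They conjectured that
\[ f(d)=\Theta(d^2), \]
and proved a statement close to this for lattices of height three. We are not aware of any later improvement of the exponent $2$. In this paper we show that the conjecture fails by a power of $d$.

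\begin{thm}[Theorem \ref{thm:main}]
For every $\varepsilon>0$ it holds that $f(d)=O(d^{19/10+\varepsilon})$.
\end{thm}

A similar setting appears in the work of Ichim, Katth\"an and Moyano-Fern\'andez \cite{IKM} on the Stanley depth, which builds on \cite{GPW,M}. They treat finite lattices as sets of monomials closed under least common multiples. Operations on monomials, such as radicals and colons, then become surjective join-preserving maps, along which invariants can be compared. They note that cardinality and order dimension are both monotone under such maps, but they do not compare the two.

We attach to an oriented graph $D$ a lattice $L(D)$ of squarefree monomials. Its dimension is large if all acyclic vertex sets of $D$ are small. Substituting another graph for each vertex of $D$ gives a lattice that maps onto $L(D)$. The key observation is that this map has trivial fibers except over certain \emph{colon lattices}, one for each vertex of $D$. Under repeated substitution the size of $L(D)$ therefore enters only as a constant factor, and the growth rate is controlled by the colon lattices (Theorem \ref{thm:power}).

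\begin{example}
The directed triangle gives the monomials $X_1X_3$, $X_1X_2$, $X_2X_3$. Its lattice has five elements, each of its three colon lattices has two, and its largest acyclic sets have two vertices. Theorem \ref{thm:power} yields lattices with at most $5\cdot 6^k$ elements and dimension at least $(3/2)^k$.
\end{example}

The colon lattices of any triangle-free oriented graph have at most two elements. However, such a graph on $n$ vertices has an independent set of size about $\sqrt n$, so it leads only to the exponent $2$. In Theorem \ref{thm:graph} we construct graphs whose colon lattices have at most six elements and whose acyclic sets have at most $n^{9/19+o(1)}$ vertices.

The construction overlays two random blow-ups of triangle-free graphs and deletes arcs of one color that close a path in the other. This idea is due to Hefty, Horn, King and Pfender \cite{HHKP}, who used it for the Ramsey number $R(3,k)$. Our modification is to delete arcs simultaneously between small groups of vertices, and then to insert new arcs inside these groups. The new arcs break up the large independent neighborhoods. They also create triangles, but these hardly enlarge the colon lattices.

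In Section \ref{sec:appl} we translate the result back to monomial ideals, and in Section \ref{sec:open} we state what remains open.

\section{Preliminaries}

\subsection{Finite lattices and their dimension}
All lattices are finite. Passing to a subposet does not increase the dimension, and removing one element lowers it by at most one (Hiraguchi, see \cite{T}). Every finite subposet of $\mathbb N^n$ has dimension at most $n$.

If $\delta\colon L\to L'$ is surjective and join-preserving, then $a\mapsto\bigvee\delta^{-1}(a)$ is an order-preserving section of $\delta$ by \cite[Lemma 4.1]{IKM}. It is thus an order embedding, so
\begin{equation}\label{eq:mono}
\dim L\ge\dim L'.
\end{equation}

\subsection{The lcm-lattice of an oriented graph}
An \emph{oriented graph} $D$ is a directed graph without loops and without pairs of opposite arcs. Triangles and distances refer to the underlying undirected graph. A vertex set is \emph{acyclic} if it contains no directed cycle, or equivalently if it can be ordered so that all its arcs point forward. Let $\alpha(D)$ be the largest size of an acyclic set.

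Let $V$ be the vertex set of $D$. We write $N^+(v)$ and $N^-(v)$ for the sets of out-neighbors and in-neighbors of $v$. For $A\subseteq V$ we let $N^+(A)=\bigcap_{v\in A}N^+(v)$ be the set of \emph{common} out-neighbors, with $N^+(\emptyset)=V$.

\begin{definition}
Take a variable $X_w$ for each $w\in V$. For $v\in V$ and $A\subseteq V$ put
\[
m_v=\prod_{w\notin N^+(v)}X_w,\qquad m_A=\lcm(m_v: v\in A)=\prod_{w\notin N^+(A)}X_w .
\]
The \emph{lcm-lattice} of $D$ is $L(D)=\{m_A: A\subseteq V\}$, ordered by divisibility.
\end{definition}

As in \cite{IKM}, the generators $m_v$ need not be minimal. The next lemma is a form of the standard alternating cycle argument \cite{T}.

\begin{lemma}\label{lem:dim}
It holds that $\dim L(D)\ge |V|/\alpha(D)$.
\end{lemma}
\begin{proof}
Put $y_v=m_{N^-(v)}$. The variable $X_v$ divides $m_v$ but not $y_v$, so $m_v\nmid y_v$. Hence every family of linear orders with intersection $L(D)$ has a member $\prec$ with $y_v\prec m_v$.

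Fix a member $\prec$ and consider the set of all $v$ with $y_v\prec m_v$. If $u\to v$ is an arc inside this set, then $m_u\mid y_v$, and so $y_u\prec m_u\preceq y_v$. Thus the set is acyclic, and $V$ is covered by $\dim L(D)$ acyclic sets.
\end{proof}

\subsection{Random graphs without triangles}
We use the Chernoff--Hoeffding bounds for binomial and hypergeometric variables $Z$ \cite[Chapter 2]{JLR}, and in particular
\begin{equation}\label{eq:tail}
\PP(Z\ge y)\le e^{-y}\qquad\text{for } y\ge 7\,\EE Z .
\end{equation}
We also need a case of Finner's inequality \cite{F}. Let $F_1,\dots,F_r\ge0$ be functions of finitely many independent random variables, each of which affects at most two of the $F_i$. Then
\begin{equation}\label{eq:finner}
\EE\prod_i F_i\le\prod_i(\EE F_i^2)^{1/2}.
\end{equation}

Let $G(n,p)$ be the binomial random graph, with each edge oriented by an independent fair coin. Choose a maximal family of edge-disjoint triangles by some fixed rule and delete their edges. The result $T(n,p)$ is triangle-free. The following estimate uses the method of Krivelevich \cite{K}.

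\begin{lemma}\label{lem:hit}
Let $np^2\le 1/100$. Let $F$ be a nonempty set of ordered pairs of distinct vertices that contains no two opposite pairs. The probability that $T(n,p)$ has no arc in $F$ is at most $2\exp(-p|F|/16)$.
\end{lemma}
\begin{proof}
Put $M=p|F|/2$. With probability at least $1-e^{-M/8}$, the graph $G(n,p)$ has more than $M/2$ arcs in $F$.

The expected number of triangles with a side underlying a pair of $F$ is at most $|F|np^3\le M/50$. Edge-disjoint triangles appear independently. So for $j=\lceil M/6\rceil$, the probability that there are $j$ edge-disjoint such triangles is at most
\[ (M/50)^j/j!\le(6e/50)^j\le e^{-M/6}. \]
If there are fewer than $j$, then fewer than $M/2$ arcs in $F$ are deleted.
\end{proof}

\begin{corollary}\label{cor:small}
For every large integer $q$ there is a triangle-free oriented graph $H_q$ on $2q^2$ vertices with $\alpha(H_q)\le q\lceil(\ln q)^2\rceil$.
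\end{corollary}
\begin{proof}
Take $T(n,p)$ with $n=2q^2$ and $p=1/(15q)$, and put $a=q\lceil(\ln q)^2\rceil$. The probability that some sequence of $a$ distinct vertices has no backward arc is at most $2n^a\exp(-pa(a-1)/32)$, which tends to $0$.
\end{proof}

\section{Substitution and colon lattices}

In this section we reduce the problem to a local one. Let $D$ and $E$ be oriented graphs with vertex sets $V$ and $W$. Their lexicographic product $D[E]$ is the oriented graph on $V\times W$ in which $(u,e)\to(v,e')$ if $u\to v$, or if $u=v$ and $e\to e'$. An acyclic set in $D[E]$ has an acyclic projection to $V$ and acyclic fibers, so
\begin{equation}\label{eq:alpha}
\alpha(D[E])\le\alpha(D)\,\alpha(E).
\end{equation}

\begin{definition}
The \emph{colon lattice} of $D$ at $v$ is
\[ C_v(D)=\{m_{B\cup\{v\}}: B\subseteq N^-(v)\}\subseteq L(D). \]
We put $c(D)=\sum_{v\in V}|C_v(D)|$.
\end{definition}

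After division by $m_v$, this is the lattice of least common multiples of the natural generators of $\langle m_u: u\to v\rangle:m_v$; compare \cite[Section 5.3]{IKM}. Its size is the number of distinct sets $N^+(v)\cap N^+(B)$ with $B\subseteq N^-(v)$.

\begin{proposition}\label{prop:fibers}
Replacing each $X_{(v,e)}$ by $X_v$ and taking the radical defines a surjective join-preserving map $\delta\colon L(D[E])\to L(D)$. For every $m\in L(D)$,
\[ |\delta^{-1}(m)|\le 1+|L(E)|\cdot\#\{v: m\in C_v(D)\}. \]
In particular, $|L(D[E])|\le|L(D)|+c(D)\,|L(E)|$.
\end{proposition}
\begin{proof}
Let $A\subseteq V\times W$ have projection $\bar A\subseteq V$ and fibers $A_v\subseteq W$. Call $v\in\bar A$ an \emph{apex} if $\bar A\setminus\{v\}\subseteq N^-(v)$. As $D$ has no opposite arcs, there is at most one apex. By the definition of $D[E]$,
\[
N^+(A)=\begin{cases}
N^+(\bar A)\times W&\text{if there is no apex},\\
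\bigl(N^+(\bar A)\times W\bigr)\cup\bigl(\{v\}\times N^+(A_v)\bigr)&\text{if $v$ is the apex}.
\end{cases}
\]
In the second case $N^+(A_v)\ne W$, since $A_v$ is nonempty and $E$ has no loops. Hence $\delta(m_A)=m_{\bar A}$, which shows that $\delta$ is surjective and preserves joins.

Now suppose $m_{\bar A}=m$. If there is no apex, then $m_A$ is determined by $m$. If $v$ is the apex, then $m\in C_v(D)$, and $m_A$ is determined by $m$, $v$ and $m_{A_v}\in L(E)$.
\end{proof}

\begin{theorem}\label{thm:power}
Let $D$ be an oriented graph with $n\ge2$ vertices. For every $k\ge1$ there is a lattice $L_k$ with
\[ |L_k|\le|L(D)|\cdot c(D)^k\qquad\text{and}\qquad\dim L_k\ge\bigl(n/\alpha(D)\bigr)^k. \]
\end{theorem}
\begin{proof}
Put $D_1=D$, $D_k=D[D_{k-1}]$ and $L_k=L(D_k)$. Proposition \ref{prop:fibers} gives $|L_k|\le|L(D)|\sum_{i=0}^{k-1}c(D)^i$, and $c(D)\ge2$. The bound on the dimension follows from Lemma \ref{lem:dim} and \eqref{eq:alpha}.
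\end{proof}

\section{Small lattices of large dimension}

In this section we construct the graph to which Theorem \ref{thm:power} will be applied, and we deduce the main result in Subsection \ref{ssec:main}. Throughout, $q$ is a large integer and $\ell=\lceil(\ln q)^2\rceil$. An event holds \emph{with high probability} if its probability tends to $1$ as $q\to\infty$.

\begin{theorem}\label{thm:graph}
For every large $q$ there is an oriented graph $D$ on $n$ vertices such that
\[ \frac{q^{19}}{2\ell}\le n\le q^{19},\qquad \alpha(D)\le q^9\ell^8,\qquad |C_v(D)|\le6\ \text{ for all } v. \]
\end{theorem}

\subsection{The construction}
Put
\[ b=\lfloor q^{14}/\ell\rfloor,\qquad p=q^{-9},\qquad \pi=\frac1{qb}. \]
There are two colors, red and blue. \emph{Every definition and statement in this section is also made with the colors exchanged.}

Take $b$ red \emph{blocks}, each consisting of $q^3$ red \emph{lines}, and likewise for blue. Make the following independent random choices.
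\begin{itemize}
\item Each pair of a red line and a blue line is declared a \emph{point} with probability $\pi$. A point lies on one line and in one block of each color. Let $P$ be the set of points.
\item Choose a graph $G_{\rm red}=G(b,p)$ on the red blocks, with its triangle-free subgraph $T_{\rm red}=T(b,p)$. Choose $G_{\rm blue}$ and $T_{\rm blue}$ in the same way.
\end{itemize}
Since $bp^2\le q^{-4}/\ell$, Lemma \ref{lem:hit} applies to these graphs.

For a red block $\beta$, let $N[\beta]$ consist of $\beta$ and its neighbors in $G_{\rm red}$, regardless of orientation. Two points are \emph{red-close} if their red blocks have distance at most two in $G_{\rm red}$, that is, if these blocks lie in a common set $N[\beta]$.

The \emph{shadow} $\Sh(\beta)$ is the set of blue lines that contain a point whose red block is in $N[\beta]$. Two distinct blue lines form a \emph{free pair} if no shadow contains both. In that case no point of the first is red-close to a point of the second. Shadows and free pairs of blue lines depend only on $P$ and $G_{\rm red}$.

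A point is \emph{bad} if it is red-close to another point on its blue line, or blue-close to another point on its red line. The vertices of $D$ are the points that are not bad. The blue arcs of $D$ are of two kinds.
\begin{itemize}
\item There is a \emph{long} blue arc $x\to y$ if the blue lines of $x$ and $y$ form a free pair and $T_{\rm blue}$ has an arc from the blue block of $x$ to that of $y$.
\item On the vertices of each blue line we place an induced subgraph of the graph $H_q$ of Corollary \ref{cor:small}. Its arcs are the \emph{short} blue arcs.
\end{itemize}
Red arcs are defined symmetrically. The second rule requires that no line has more than $2q^2$ points, which holds with high probability by Lemma \ref{lem:typical} below.

\subsection{The colon lattices}

\begin{lemma}\label{lem:six}
The graph $D$ is oriented, and $|C_v(D)|\le6$ for every vertex $v$.
\end{lemma}
\begin{proof}
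The red blocks of the ends of a red arc are equal or adjacent. The ends of a blue arc are never red-close: for a long arc their lines form a free pair, and for a short arc they are not bad. So no two vertices are joined in both colors, and $D$ is oriented.

Every triangle has two sides of one color, say red. The ends of the third side are then red-close, so this side is red as well. The three vertices cannot lie on one red line, because $H_q$ is triangle-free. They cannot lie on three different red lines, because $T_{\rm red}$ is triangle-free. Hence exactly two of them share a red line.

Let $u\to v$ be a red arc and let $w\in N^+(u)\cap N^+(v)$. Recall that the presence of a long red arc depends only on the red lines of its ends.
\begin{itemize}
\item If $u\to v$ is short, then $w$ is not on the red line of $u$ and $v$. So $N^+(u)\cap N^+(v)$ is exactly the set of long red out-neighbors of $v$.
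\item If $u\to v$ is long, then $w$ is on the red line of $u$ or of $v$. The first case would give long arcs in both directions between two lines. So $N^+(u)\cap N^+(v)$ is exactly the set of short red out-neighbors of $v$.
\end{itemize}
Together with the blue cases, this shows that for $u\in N^-(v)$ the set $N^+(u)\cap N^+(v)$ is one of four pairwise disjoint sets depending only on $v$. Therefore $N^+(v)\cap N^+(B)$, for $B\subseteq N^-(v)$, is one of these four sets, or $\emptyset$, or $N^+(v)$.
\end{proof}

\subsection{The acyclic sets}
We need three lemmas. The first one collects routine estimates.

\begin{lemma}\label{lem:typical}
With high probability the following hold for all distinct red blocks $\beta,\beta'$ and all blue blocks $\gamma$.
\begin{enumerate}
\item Every line has at most $2q^2$ points, $|N[\beta]|\le2pb$, and $|N[\beta]\cap N[\beta']|\le\ell$. Consequently every block has at most $2q^5$ points and $|\Sh(\beta)|\le4bq^{-4}$.
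\item The number of points that are not bad lies between $q^{19}/(2\ell)$ and $q^{19}$.
\item At most $q^3$ blue lines contain both a point with red block in $N[\beta]\setminus N[\beta']$ and a point with red block in $N[\beta']\setminus N[\beta]$.
\item Every red block outside $N[\beta]$ has at most $\ell$ points on lines of $\Sh(\beta)$.
\item At most $q^5$ points have their blue line in $\Sh(\beta)$, their red line in $\Sh(\gamma)$, their red block outside $N[\beta]$ and their blue block outside $N[\gamma]$.
\item A set of points that meets at most $h=q^9\ell^3$ blocks of each color has at most $q^9\ell^8$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (3)--(5) there are polynomially many events in $q$, so it suffices that each fails with probability $e^{-\Omega(\ell)}$. Part (1) follows from the Chernoff bounds and \eqref{eq:tail}. Whenever we condition below, we assume that the exposed data obey the bounds in (1).

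(2) The size of $P$ is binomial with mean $bq^5$. For a given point, the expected number of other points on its blue line that are red-close to it is at most $(1+pb+p^2b^2)q^3\pi=O(q^{-2})$. By Markov's inequality, with high probability only $o(bq^5)$ points are bad.

(3) Condition on $G_{\rm red}$. The blue lines have this property independently, each with probability at most $(2pb\,q^3\pi)^2=4q^{-14}$. The mean is at most $4q^3/\ell$, so \eqref{eq:tail} applies.

(4) Condition on $G_{\rm red}$ and on the points with red block in $N[\beta]$. This determines $\Sh(\beta)$. The number in question is then binomial with mean at most $q^3\cdot4bq^{-4}\cdot\pi=4q^{-2}$.

(5) Condition on both graphs and on all points with red block in $N[\beta]$ or blue block in $N[\gamma]$. This determines both shadows. The number in question is then binomial with mean at most $(4bq^{-4})^2\pi\le16q^5/\ell$.

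(6) Fix $h$ blocks of each color. The number of points with both blocks among them is binomial with mean $(hq^3)^2\pi\le2q^9\ell^7$. By \eqref{eq:tail}, it exceeds $q^9\ell^8$ with probability at most $\exp(-q^9\ell^8)$. There are at most $b^{2h}=\exp(o(q^9\ell^8))$ choices of blocks.
\end{proof}

Call a set of blue lines \emph{scattered} if no shadow contains more than half of its members.

\begin{lemma}\label{lem:free}
With high probability, every scattered set of $u\ge q^9\ell$ blue lines contains at least $\frac1{20}\binom u2$ free pairs.
\end{lemma}
\begin{proof}
We first consider sets $U$ of exactly $q^4$ blue lines. For a red block $z$, let $w_z$ be the number of lines of $U$ that contain a point of $z$. Call $U$ \emph{thin} if $w_z\le\ell$ for all $z$. Put $\tau=q^4/\ell^3$, and for each red block $\beta$ put
\[ Y_\beta=\min\Bigl\{\tau^2,\ \sum_{\{z,z'\}\subseteq N[\beta]}w_zw_{z'}\Bigr\}, \]
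where the sum is over two-element subsets.

\smallskip
\emph{Step 1. With high probability, $\sum_\beta Y_\beta\le q^8/10$ for every thin $U$.}

Condition on $P$, assuming that every line has at most $2q^2$ points, and fix a thin set $U$. Then $\sum_zw_z\le2q^6$, so $Z=\{z:w_z>0\}$ has at most $2q^6$ elements. Moreover,
\[ \sum_\beta\EE Y_\beta\le(bp^2+2p)\cdot2q^{12}=O(q^8/\ell). \]
Put $\theta=\ell/q^4$ and $k_\beta=|N[\beta]\cap Z|$. Then
\[ Y_\beta\le\min\{\tau^2,\ell^2k_\beta^2\}\le\tau\ell k_\beta, \]
and so $2\theta Y_\beta\le k_\beta$. If $2\theta Y_\beta\le1$, then $e^{2\theta Y_\beta}\le1+4\theta Y_\beta$. Otherwise $\ell^2k_\beta^2>q^4/(2\ell)$, which forces $k_\beta>q$. Since $\PP(k_\beta\ge j)\le(p|Z|)^{j-1}\le(2q^{-3})^{j-1}$, we obtain
\[
\EE e^{2\theta Y_\beta}\le1+4\theta\,\EE Y_\beta+\sum_{j>q}e^j(2q^{-3})^{j-1}\le\exp\bigl(4\theta\,\EE Y_\beta+1/b\bigr).
\]
A potential edge of $G_{\rm red}$ affects $Y_\beta$ only if $\beta$ is one of its two ends. Hence \eqref{eq:finner} and Markov's inequality give
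\[
\PP\Bigl(\sum_\beta Y_\beta>\frac{q^8}{10}\Bigr)\le\exp\Bigl(-\frac{\theta q^8}{10}+2\theta\sum_\beta\EE Y_\beta+\frac12\Bigr)\le\exp\Bigl(-\frac{\ell q^4}{20}\Bigr).
\]
There are at most $q^{17q^4}$ sets $U$, so the claim follows. From now on we assume this claim and the conclusions of Lemma \ref{lem:typical}.

\smallskip
\emph{Step 2. If $U$ is thin and no shadow contains more than $2/3$ of it, then $U$ contains at least $q^8/20$ free pairs.}

Put $x_\beta=|U\cap\Sh(\beta)|$, and call $\beta$ \emph{heavy} if $x_\beta>\tau$. By Lemma \ref{lem:typical}(1) and (3), the shadows of two distinct blocks share at most $\ell^2+q^3\le2q^3$ lines of $U$. The shadows of $2\ell^3$ heavy blocks would thus cover at least $2q^4-4\ell^6q^3>q^4$ lines of $U$. So there are fewer than $2\ell^3$ heavy blocks, and
\[ \sum_{\beta\text{ heavy}}x_\beta\le q^4+4\ell^6q^3. \]
As $x_\beta\le\frac23q^4$, their shadows contain at most $(\frac13+o(1))q^8$ pairs from $U$.

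At most $q^4\cdot2q^2\ell=o(q^8)$ pairs from $U$ meet a common red block. Every remaining pair that is not free meets two distinct blocks of $N[\beta]$ for some $\beta$ that is not heavy, and each such $\beta$ accounts for at most $Y_\beta$ pairs. The number of free pairs is therefore at least $(\frac12-\frac13-\frac1{10}-o(1))q^8\ge q^8/20$.

\smallskip
\emph{Step 3. Passing to large sets.}

Let $U'$ be a scattered set of $u\ge q^9\ell$ blue lines, and let $U$ be a uniformly random subset of size $q^4$. Each $w_z$ is hypergeometric with mean at most $2q^5\cdot q^4/u\le2/\ell$. Each $x_\beta$ is hypergeometric with mean at most $q^4/2$. So $U$ satisfies the hypotheses of Step 2 with probability at least
\[ 1-be^{-\ell}-be^{-q^4/18}\ge\tfrac12. \]
The expected number of free pairs in $U$ is then at least $q^8/40\ge\frac1{20}\binom{q^4}2$. Hence at least $1/20$ of all pairs in $U'$ are free.
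\end{proof}

\begin{lemma}\label{lem:shadow}
With high probability the following holds. If $X$ is an acyclic set of at least $q^9\ell$ vertices of $D$ in pairwise distinct blue blocks, then some shadow contains the blue lines of more than half of $X$.
\end{lemma}
\begin{proof}
The conclusion of Lemma \ref{lem:free} for blue lines depends only on $P$ and $G_{\rm red}$. Condition on an outcome of these for which it holds. The graph $T_{\rm blue}$ is independent of this outcome.

Let $\mu_1,\dots,\mu_u$, with $u\ge q^9\ell$, be blue lines in distinct blocks $\gamma_1,\dots,\gamma_u$ that form a scattered set. The set
\[ F=\{(\gamma_j,\gamma_i): i<j\text{ and }\{\mu_i,\mu_j\}\text{ is free}\} \]
has at least $u^2/50$ elements. By Lemma \ref{lem:hit}, it contains no arc of $T_{\rm blue}$ with probability at most $2\exp(-u\ell/800)$. There are at most $q^{17u}$ sequences of length $u$. Summing over $u$, we see that with high probability $F$ contains an arc for every such sequence.

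Now order $X$ so that all its arcs point forward. If its blue lines were scattered, an arc of $T_{\rm blue}$ in $F$ would give a long blue arc of $D$ pointing backward.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Fix an outcome for which the conclusions of Lemmas \ref{lem:typical} and \ref{lem:shadow} hold in both colors. By Lemma \ref{lem:six} and Lemma \ref{lem:typical}(2), only the bound on $\alpha(D)$ remains to be shown.

Suppose that $X$ is acyclic and $|X|>q^9\ell^8$. Because of the short arcs, $X$ has at most $q\ell$ vertices on any line. For a block $\beta$ of either color, the blocks in $N[\beta]$ contain at most $2pbq^3\le2q^8/\ell$ lines. Hence
\begin{equation}\label{eq:local}
\text{at most $2q^9$ vertices of $X$ lie in the blocks of $N[\beta]$.}
\end{equation}

By Lemma \ref{lem:typical}(6), the set $X$ meets more than $h=q^9\ell^3$ blocks of some color, say blue. Choose $h$ vertices of $X$ in distinct blue blocks. By Lemma \ref{lem:shadow}, more than $h/2$ of them have their blue line in one shadow $\Sh(\beta)$. By \eqref{eq:local}, at least $h/3$ of these have their red block outside $N[\beta]$. By Lemma \ref{lem:typical}(4), they include a set $X'$ of at least $q^9\ell^2/3$ vertices in distinct red blocks.

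Apply Lemma \ref{lem:shadow} to $X'$ with the colors exchanged. More than half of the vertices of $X'$ have their red line in one shadow $\Sh(\gamma)$. By \eqref{eq:local}, at least $q^9\ell^2/6-2q^9>q^5$ of these have their blue block outside $N[\gamma]$. This contradicts Lemma \ref{lem:typical}(5).
\end{proof}

\subsection{The conjecture of F\"uredi and Kahn}\label{ssec:main}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $C$ such that for every $d\ge1$ there is a lattice of order dimension $d$ with at most $Cd^{19/10+\varepsilon}$ elements.
\end{theorem}
\begin{proof}
Let $D$ be as in Theorem \ref{thm:graph} and put $\rho=n/\alpha(D)$. Then $\rho\ge q^{10}/(2\ell^9)$ and $c(D)\le6q^{19}$. Fix $q$ so large that $\rho>1$ and $c(D)\le\rho^{19/10+\varepsilon}$.

Given $d$, let $k\ge1$ be minimal with $\rho^k\ge d$. Theorem \ref{thm:power} yields a lattice of dimension at least $d$ with at most
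\[ |L(D)|\cdot(\rho d)^{19/10+\varepsilon} \]
elements. Here $D$ and $\rho$ do not depend on $d$.

Removing a meet-irreducible element leaves a lattice (compare \cite[Lemma 4.3]{IKM}) and lowers the dimension by at most one. Repeating this step, we reach a lattice of dimension exactly $d$.
\end{proof}

\section{Applications}\label{sec:appl}

The lcm-lattice $L_I$ of a monomial ideal $I$ is formed from its minimal generators \cite{GPW}. It is atomistic, and every finite atomistic lattice with at least two elements arises in this way, see \cite{M} and \cite[Theorem 3.4]{IKM}. The conjecture also fails within this class.

\begin{corollary}
Let $\varepsilon>0$. For every $d\ge2$ there is a monomial ideal $I$ with $|L_I|=O(d^{19/10+\varepsilon})$ and the following properties:
\begin{enumerate}
\item $\dim L_I\ge d$.
\item If $J$ is a monomial ideal in $r$ variables and there is a surjective join-preserving map $L_J\to L_I$, then $r\ge d$.
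\end{enumerate}
\end{corollary}
\begin{proof}
Let $L$ be the lattice of Theorem \ref{thm:main}. For each join-irreducible $j\in L$ that is not an atom, add a new atom $a_j$ lying strictly below exactly the elements $x\ge j$. Meets and joins of old elements are unchanged, and the meet of $a_j$ with any element is $a_j$ or $\hat0$. So the result is a lattice with at most $2|L|$ elements.

Each such $j$ is the join of $a_j$ and the element that $j$ covers in $L$. By induction the new lattice is atomistic, so it has the form $L_I$. It contains $L$, which proves (1). Since $L_J$ is a subposet of $\mathbb N^r$, part (2) follows from \eqref{eq:mono}.
\end{proof}

\section{What is the true exponent?}\label{sec:open}

Theorem \ref{thm:main} refutes the conjectured growth of $f$, but it does not determine that growth. We prove no new lower bound, and in particular we do not address the question from \cite{FK} whether $f(d)/d\to\infty$. We have no reason to think that $19/10$ is optimal.

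\begin{question}
Is there an $\eta>0$ such that $f(d)\ge d^{1+\eta}$ for all large $d$?
\end{question}

By Theorem \ref{thm:power}, a positive answer to the following local question would imply $f(d)=d^{1+o(1)}$.

\begin{question}
Are there oriented graphs on $n\to\infty$ vertices in which all acyclic sets and all colon lattices have size $n^{o(1)}$?
\end{question}

\end{document}
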